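\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\mgraph}{\Gamma_{v_0}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\Rbi}{R^{\mathrm{bi}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\spinc}{spin^c}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\CT}{CT}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Blowing down weighted bigraded roots]{Blowing down weighted bigraded roots of plumbed knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

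\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Akhmechet, Johnson, and Park that the weighted bigraded root of a negative definite plumbed knot complement is invariant under Neumann moves.
All four moves are handled by one linear projection of lattices, which preserves the components of superlevel sets and adds up the weights along its fibers.
We also give a brief derivation of their surgery formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we simplify the proof that the weighted bigraded root of Akhmechet, Johnson, and Park \cite{AJP} is unchanged by Neumann moves.

\emph{Lattice homology}, due to N\'emethi \cite{Nem05,Nem08}, is built from the superlevel sets of a quadratic function on the characteristic vectors of a negative definite plumbing.
Its degree zero part sees only the connected components of these sets, which assemble into a tree, the \emph{graded root}.
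A knot presented by an unweighted vertex supplies a second quadratic function.
This leads to the \emph{knot lattice homology} of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS} and, in the formulation of Niemi-Colvin \cite{NC}, to a doubly filtered space.
The components of its filtration levels form the \emph{bigraded root}.

The \emph{BPS $q$-series} of Gukov, Pei, Putrov, and Vafa \cite{GPPV} is a sum over a translate of the same lattice, as is its extension to knot complements by Gukov and Manolescu \cite{GM}.
Akhmechet, Johnson, and Krushkal \cite{AJK} labeled each node of the graded root by the part of such a sum that comes from the corresponding component.
The \emph{weighted bigraded root} of \cite{AJP} is the version of this construction for knots.
It depends on a $\spinc$ structure of the ambient manifold, an admissible family of functions $W$, and a sign $\eps$.
Its basic property is the following \cite[Theorem 1.1]{AJP}.

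\begin{thm}[Invariance under Neumann moves; detailed version in Theorem \ref{thm:invariance}]
\label{thm:intro invariance}
For all $W$ and $\eps$, two negative definite marked plumbing graphs related by Neumann moves have isomorphic weighted bigraded roots in corresponding $\spinc$ structures.
\end{thm}

The proof in \cite{AJP} computes the weights separately for each of the four moves.
For the underlying unweighted graphs it relies on N\'emethi's invariance theorem and on Niemi-Colvin's invariance of the doubly filtered homotopy type.
The proof below quotes no earlier result.
Every move adds an orthogonal summand $(-1)$ to the lattice, and we study the projection $\pi$ that forgets this summand.
There are two steps.
\begin{enumerate}
\item On each superlevel set the fibers of $\pi$ are intervals, and every edge lifts. Hence $\pi$ is a bijection on components (Lemma \ref{lem:components}).
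\item The weights in a fiber of $\pi$ add up to the weight of its image (Lemma \ref{lem:weights}).
We regard the exponent of the knot variable $z$ as one more lattice coordinate, attached to the marked vertex. That vertex then obeys the same formulas as all the others.
\end{enumerate}

Several ingredients are borrowed.
The projection $\pi$ is the usual blow-down map.
Comparing level sets through its fibers goes back to N\'emethi \cite[Proposition 3.4.2]{Nem08}, and chain level versions of $\pi$ appear in the appendix to the arXiv version of \cite{OSS} and in \cite{Jackson}.
Lemma \ref{lem:components} is the statement on connected components contained in the much stronger theorem of \cite{NC}.
The two-term cancellation that ends the proof of Lemma \ref{lem:weights} is the one used in \cite{GM,AJK,AJP}.
Our contributions are the single calculation covering all moves, the treatment of the marked vertex in (2), and the direct lifting argument in (1).
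For related invariance results, proved one move at a time, see \cite{MT,Zampa}.

The same notation gives a quick proof of the other main result of \cite{AJP}, which is Theorem 1.2 there.
Here we keep the strategy of \cite{OSS,AJP}, slicing by Alexander grading, and only shorten the calculation.

\begin{thm}[Surgery formula; detailed version in Theorem \ref{thm:surgery}]
Give the marked vertex an integer weight for which the resulting tree is negative definite.
The weighted graded roots of this tree can be computed from the weighted bigraded roots of the marked graph.
\end{thm}

\subsection*{Organization of this paper}
Section \ref{sec:plumbed} fixes conventions and writes the four Neumann moves as one formula.
Section \ref{sec:roots} recalls the weighted bigraded root and proves its invariance; the proof occupies Section \ref{sec:invariance}.
Section \ref{sec:surgery} treats surgery.

\subsection*{Summary of notation}
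The following symbols recur throughout.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
$u$ & The vector $(1,\ldots,1)$ of the appropriate length & Sec.\ \ref{sec:knots}\\
$\lambda$ & The indicator vector of the neighbors of $v_0$ & Sec.\ \ref{sec:knots}\\
$\langle x,x'\rangle$, $x^2$ & $x\tr M^{-1}x'$ and $\langle x,x\rangle$ & Sec.\ \ref{sec:knots}\\
$I$, $c_\nu$ & The center of a blow-up and its indicator function & Sec.\ \ref{sec:moves}\\
$x\oplus n$ & The vector $(x-nc,n)$ & Eq.\ \eqref{eq:oplus}\\
$\ell$, $\ell_0$ & $K-\eps(\lambda+Mu)$ and $\langle\lambda,\ell\rangle$ & Eq.\ \eqref{eq:ell}
\end{tabular}
\end{center}

\section{Plumbed manifolds}\label{sec:plumbed}

\subsection{Plumbed knot complements}\label{sec:knots}

A \emph{marked plumbing graph} $\mgraph$ is a tree with vertices $v_0,\ldots,v_s$, in which $v_1,\ldots,v_s$ carry integer weights $m=(m_1,\ldots,m_s)$ and $v_0$ carries none.
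Let $\delta_\nu$ be the degree of $v_\nu$ in $\mgraph$, for $0\le\nu\le s$.
Deleting $v_0$ leaves the \emph{ambient graph} $\Gamma$, which describes a closed $3$-manifold, and $v_0$ describes a knot in that manifold.

Let $M$ be the $s\times s$ matrix with diagonal $m$ whose other entries are $1$ for adjacent vertices of $\Gamma$ and $0$ otherwise.
We always assume that $\mgraph$ is \emph{negative definite}, meaning that $M$ is.
Let $\lambda\in\{0,1\}^s$ be the indicator vector of the neighbors of $v_0$, let $u=(1,\ldots,1)$, and let $e_\nu$ denote the standard basis vectors.
We write
\[
\langle x,x'\rangle=x\tr M^{-1}x',\qquad x^2=\langle x,x\rangle\qquad (x,x'\in\Z^s).
\]
The \emph{characteristic vectors} are the elements of $\Char(\Gamma)=m+2\Z^s$.
A \emph{$\spinc$ structure} is a coset $[k]=k+2M\Z^s$ with $k\in\Char(\Gamma)$.

\subsection{Neumann moves}\label{sec:moves}

Let $I\subset\{0,\ldots,s\}$ index either a single vertex or the two ends of an edge of $\mgraph$.
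The \emph{blow-up with center $I$} is the marked graph $\mgraph'$ formed as follows.
Add a vertex $v_{s+1}$ of weight $-1$ and join it to each $v_\nu$ with $\nu\in I$.
Lower by one the weights of those $v_\nu$ that have a weight, and if $|I|=2$, erase the old edge.
The \emph{Neumann moves} are the blow-ups and their inverses; see \cite{Neumann,NC} for their topological meaning.
In \cite{AJP} they are named as follows.
\[
\begin{array}{c|cc}
 & |I|=2 & |I|=1\\ \hline
0\notin I & \text{(A)} & \text{(B)}\\
0\in I & \text{(A0)} & \text{(B0)}
\end{array}
\]

Primes will indicate data of $\mgraph'$.
Put $c_\nu=1$ for $\nu\in I$ and $c_\nu=0$ otherwise, and let $c=(c_1,\ldots,c_s)$.
For every center,
\begin{equation}\label{eq:blowup}
M'=\begin{pmatrix}M-cc\tr & c\\ c\tr & -1\end{pmatrix},
\qquad
\lambda'=(\lambda-c_0c,\;c_0).
\end{equation}
Each element of $\Z^{s+1}$ can be written uniquely in the form
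\begin{equation}\label{eq:oplus}
x\oplus n:=(x-nc,\;n),\qquad x\in\Z^s,\ n\in\Z.
\end{equation}
We define the linear map $\pi:\Z^{s+1}\to\Z^s$ by $\pi(x\oplus n)=x$.

\begin{lem}\label{lem:splitting}
The matrix $M'$ is negative definite, and the following hold.
\begin{enumerate}
\item[(a)] $M'e_\nu=Me_\nu\oplus c_\nu$ for $1\le\nu\le s$, $\ M'e_{s+1}=0\oplus(-1)$, and $\lambda'=\lambda\oplus c_0$.
\item[(b)] $\langle x\oplus n,\;x'\oplus n'\rangle=\langle x,x'\rangle-nn'$.
\item[(c)] $K\oplus n$ is characteristic if and only if $K$ is characteristic and $n$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) restates \eqref{eq:blowup}.
If $P$ is the unimodular matrix of the map $(x,n)\mapsto x\oplus n$, then \eqref{eq:blowup} gives $M'=P\operatorname{diag}(M,-1)P\tr$.
This proves definiteness and (b).
Part (c) holds because $m'=(m-c,-1)\equiv m\oplus1 \pmod 2$.
\end{proof}

By (a) and (c), the $\spinc$ structures of $\Gamma'$ are exactly the sets
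\[
[k]'=\{K\oplus n\mid K\in[k],\ n\text{ odd}\}.
\]
The correspondence $[k]\mapsto[k]'=[k\oplus(\pm1)]$ is the bijection called $\beta$ in \cite[Section 2]{AJP}.

\section{Weighted bigraded roots for plumbed knot complements}\label{sec:roots}

\subsection{Graded and bigraded roots}

For $K\in\Char(\Gamma)$, define the \emph{heights}
\[
h_U(K)=\frac{K^2+s}{4},\qquad h_V(K)=h_U(K+2\lambda).
\]
Make each $\spinc$ structure $[k]$ into a graph by joining $K$ to $K^+=K+2Me_\nu$ for $1\le\nu\le s$.
Along such an edge,
\begin{equation}\label{eq:step}
h_U(K^+)-h_U(K)=K_\nu+m_\nu\in2\Z,
\qquad
h_V(K^+)-h_V(K)=K_\nu+m_\nu+2\lambda_\nu.
\end{equation}
Let $\Sup_{i,j}([k])$ be the subgraph induced on the vectors with $h_U\ge i$ and $h_V\ge j$.
We allow $j=-\infty$ and abbreviate $\Sup_{i,-\infty}$ to $\Sup_i$.
These \emph{superlevel sets} are finite, since $M$ is negative definite.

\begin{defn}\label{def:roots}
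Let $i$ range over $h_U(k)+2\Z$ and $j$ over $h_V(k)+2\Z$.
\begin{itemize}
\item The \emph{graded root} $R(\Gamma,[k])$ has a node in grading $i$ for each component of $\Sup_i([k])$.
This node is joined to the component of $\Sup_{i-2}([k])$ containing it.
\item The \emph{bigraded root} $\Rbi(\mgraph,[k])$ has a node in bigrading $(i,j)$ for each component $C$ of $\Sup_{i,j}([k])$.
This node is joined to the components of $\Sup_{i-2,j}([k])$ and $\Sup_{i,j-2}([k])$ containing it.
\item The \emph{coordinates} of such a node $C$ are $(C^U,C^V)$, where $C^U$ is the component of $\Sup_i([k])$ containing $C$, and $C^V$ is the component of $\Sup_j([k+2\lambda])$ containing $C+2\lambda$.
\end{itemize}
\end{defn}

\subsection{The weights}

\begin{defn}[{\cite[Definition 4.1]{AJK}}]
An \emph{admissible family} over a commutative ring $\Ring$ is a sequence of functions $W_d:\Z\to\Ring$, $d\ge0$, such that $W_2$ is the indicator function of $\{0\}$ and
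\begin{equation}\label{eq:admissible}
W_{d+1}(x+1)-W_{d+1}(x-1)=W_d(x)\qquad\text{for all } d\ge0,\ x\in\Z.
\end{equation}
\end{defn}

In particular $W_1(-1)=1$, $W_1(1)=-1$, and $W_1$ vanishes elsewhere.
Fix an admissible family $W$ and a sign $\eps\in\{\pm1\}$.
Weights will be formal, possibly infinite, $\Ring$-linear combinations of monomials in $q,z,t$ with rational exponents.
Any such expression can be multiplied by a finite one.
Set
\[
y=t^{-1/2}z,\qquad \Phi_d=\sum_{x\in\Z}W_d(-x)\,y^x.
\]
The series $\Phi_d$ is the expansion of $(y-y^{-1})^{2-d}$ prescribed by $W$, and \eqref{eq:admissible} says that
\begin{equation}\label{eq:Phi}
(y-y^{-1})\,\Phi_{d+1}=\Phi_d.
\end{equation}
To $K\in\Char(\Gamma)$ we attach
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell=(\ell_1,\ldots,\ell_s)=K-\eps(\lambda+Mu),\qquad \ell_0=\langle\lambda,\ell\rangle,\\
\xi=-\tfrac14\left(3s+m_1+\cdots+m_s+\lambda^2+\ell^2\right),
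\end{gathered}
\end{equation}
and the weight
\begin{equation}\label{eq:weight}
w(K)=\Phi_{\delta_0+1}\;q^{\xi}\,z^{\ell_0}\,t^{(\ell_1+\cdots+\ell_s)/2}\prod_{\nu=1}^sW_{\delta_\nu}(\ell_\nu).
\end{equation}

\begin{rem}
In \cite[Sections 4.3--4.4]{AJP} the exponents of $q,z,t$ are written out in terms of $K$ and called $\xi(K),\zeta(K),\theta(K)$.
To recover those expressions from \eqref{eq:ell}, use $\lambda\tr u=\delta_0$ and $(\lambda+Mu)_\nu=m_\nu+\delta_\nu$, together with their consequence
$(\lambda+Mu)^2=\lambda^2+\sum_{\nu\ge0}\delta_\nu+\sum_{\nu\ge1}m_\nu$.
\end{rem}

\begin{defn}[\cite{AJP}]
The \emph{weighted graded root} $R_\eps(\mgraph,[k],W)$ is $R(\Gamma,[k])$ with each node $C$ labeled by $w(C)=\sum_{K\in C}w(K)$.
The \emph{weighted bigraded root} $\Rbi_\eps(\mgraph,[k],W)$ is $\Rbi(\mgraph,[k])$ with each node $C$ labeled by $w(C^U)$.
\end{defn}

Since $\Sup_{i,j}=\Sup_i$ for $j\ll0$, the first of these objects can be read off from the second.

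We now put the marked vertex on the same footing as the others.
Define
\[
f_0(d,x)=y^x\,\Phi_{d+1}\quad(x\in\Q),\qquad f_\nu(d,x)=W_d(x)\quad(\nu\ge1,\ x\in\Z).
\]
Substituting $z=t^{1/2}y$ turns \eqref{eq:weight} into
\begin{equation}\label{eq:product}
w(K)=q^{\xi}\,t^{(\ell_0+\ell_1+\cdots+\ell_s)/2}\prod_{\nu=0}^sf_\nu(\delta_\nu,\ell_\nu).
\end{equation}
By \eqref{eq:admissible} and \eqref{eq:Phi}, all the factors, including the one with $\nu=0$, satisfy
\begin{equation}\label{eq:recursion}
f_\nu(d+1,x+1)-f_\nu(d+1,x-1)=f_\nu(d,x).
\end{equation}

\subsection{Invariance}\label{sec:invariance}

Let $\mgraph'$ be the blow-up of $\mgraph$ with center $I$.
By Lemma \ref{lem:splitting}, for $K\in\Char(\Gamma)$ and odd $n$,
\begin{equation}\label{eq:heights}
h_U(K\oplus n)=h_U(K)-\frac{n^2-1}{4},
\qquad
h_V(K\oplus n)=h_V(K)-\frac{(n+2c_0)^2-1}{4}.
\end{equation}

\begin{lem}\label{lem:components}
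For all $i\in\Q$ and $j\in\Q\cup\{-\infty\}$, the map $\pi$ sends $\Sup'=\Sup_{i,j}([k]')$ onto $\Sup=\Sup_{i,j}([k])$ and induces a bijection on components.
\end{lem}

\begin{proof}
The two terms subtracted in \eqref{eq:heights} are convex in $n$, nonnegative for odd $n$, and zero at $n=-1$.
So for $K\in[k]$ the set
\[
J(K)=\{n\text{ odd}\mid K\oplus n\in\Sup'\}
\]
is empty if $K\notin\Sup$, and is an interval of odd integers containing $-1$ if $K\in\Sup$.
By Lemma \ref{lem:splitting}(a), the edges of $[k]'$ join $K\oplus n$ to $K\oplus(n-2)$ and to $(K+2Me_\nu)\oplus(n+2c_\nu)$ for $1\le\nu\le s$.
Thus $\pi$ maps $\Sup'$ onto $\Sup$ with connected fibers, and sends each edge to an edge or a vertex.
It suffices to show that every edge of $\Sup$ lifts to $\Sup'$, since then every path lifts, and the preimage of each component is connected.

Let $K$ and $K^+=K+2Me_\nu$ lie in $\Sup$.
We need $n\in J(K)$ with $n+2c_\nu\in J(K^+)$.
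By \eqref{eq:heights}, $n=-1$ works unless
\[
c_\nu=c_0=1\quad\text{and}\quad h_V(K^+)<j+2.
\]
In that case the center is the edge from $v_0$ to $v_\nu$, so $\lambda_\nu=1$.
As $h_V(K)\ge j$, equation \eqref{eq:step} gives
\[
h_U(K^+)-h_U(K)=h_V(K^+)-h_V(K)-2<0.
\]
The left side is even, so $h_U(K)\ge h_U(K^+)+2\ge i+2$.
The heights of $K\oplus(-3)$ are $h_U(K)-2$ and $h_V(K)$, whence $-3\in J(K)$.
Since $-1\in J(K^+)$, we may take $n=-3$.
\end{proof}

\begin{lem}\label{lem:weights}
For $K\in\Char(\Gamma)$ and odd $n$, we have $w'(K\oplus n)=0$ unless $n=\pm1$, and
\[
w'(K\oplus1)+w'(K\oplus(-1))=w(K).
\]
\end{lem}

\begin{proof}
Adding the identities in Lemma \ref{lem:splitting}(a) gives $\lambda'+M'u=(\lambda+Mu)\oplus(|I|-1)$.
The data \eqref{eq:ell} of $K\oplus n$ are therefore
\[
\ell'=\ell\oplus r,\qquad \ell'_0=\langle\lambda\oplus c_0,\;\ell\oplus r\rangle=\ell_0-c_0r,
\qquad\text{where } r=n-\eps(|I|-1).
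\]
That is, $\ell'_{s+1}=r$, and $\ell'_\nu=\ell_\nu-c_\nu r$ for all $0\le\nu\le s$.

The new vertex contributes the factor $W_{|I|}(r)$ to \eqref{eq:product}.
It vanishes unless either $|I|=2$ and $r=0$, or $|I|=1$ and $r=\pm1$.
In both situations $n=\pm1$, and the monomial in front of the product in \eqref{eq:product} is unchanged, because
\begin{align*}
4(\xi-\xi')&=3-(1+c_1+\cdots+c_s)-c_0^2-r^2=2-|I|-r^2=0,\\
\sum_{\nu=0}^{s+1}\ell'_\nu-\sum_{\nu=0}^s\ell_\nu&=r\,(1-|I|)=0.
\end{align*}
It remains to compare the products.
If $|I|=2$, the old vertices keep their degrees, and the only term has $r=0$ and new factor $W_2(0)=1$.
If $I=\{\nu\}$, the only old factor that changes is the one indexed by $\nu$, and \eqref{eq:recursion} gives
\[
\sum_{r=\pm1}W_1(r)\,f_\nu(\delta_\nu+1,\ell_\nu-r)=f_\nu(\delta_\nu,\ell_\nu).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:invariance}
Let $\mgraph'$ be a blow-up of a negative definite marked plumbing graph $\mgraph$.
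For every $\spinc$ structure $[k]$, admissible family $W$, and sign $\eps$, the map $\pi$ induces isomorphisms
\[
R_\eps(\mgraph',[k]',W)\cong R_\eps(\mgraph,[k],W),
\qquad
\Rbi_\eps(\mgraph',[k]',W)\cong\Rbi_\eps(\mgraph,[k],W).
\]
They preserve gradings, weights, and coordinates.
\end{thm}

\begin{proof}
The gradings on the two sides range over the same sets, since $k\oplus(-1)$ has the same heights as $k$.
The bijections of Lemma \ref{lem:components} are all induced by $\pi$, so they commute with inclusions of superlevel sets.
They also commute with translation by $2\lambda'$ and $2\lambda$, since $\pi(\lambda')=\lambda$.
Hence they are isomorphisms of graded and bigraded roots that preserve coordinates.

Let $C$ be a component of $\Sup_i([k])$.
The corresponding component is $C'=\pi^{-1}(C)\cap\Sup_i([k]')$, and by \eqref{eq:heights} it contains both vectors $K\oplus(\pm1)$ for every $K\in C$.
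Summing Lemma \ref{lem:weights} over $K\in C$ gives $w'(C')=w(C)$.
The weight of a node of the bigraded root is that of its first coordinate, so it is preserved as well.
\end{proof}

Composing these isomorphisms and their inverses along a sequence of moves proves Theorem \ref{thm:intro invariance}.
As in \cite{AJP}, the $\spinc$ structures are matched by the bijections attached to the moves.

\begin{exmp}[The lift with $n=-3$ is needed]
Present the unknot by joining $v_0$ to a single vertex of weight $-1$.
The vectors $K=-1$ and $K=-3$ have heights $(0,0)$ and $(-2,0)$, and $\Sup_{-2,0}$ is the edge between them.
After we blow up the edge of $\mgraph$, this superlevel set becomes the path with successive vertices
\[
(-1)\oplus(-1),\qquad(-1)\oplus(-3),\qquad(-3)\oplus(-1).
\]
The middle vertex has weight zero, but the set would be disconnected without it.
\end{exmp}

\begin{rem}
Equation \eqref{eq:heights} also shows why the weights are summed over $C^U$ rather than over $C$.
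The two lifts of $K$ that can carry weight have the same $h_U$, but $h_V(K\oplus1)=h_V(K\oplus(-1))-2c_0$.
So when the center contains the marked vertex, $\Sup_{i,j}([k]')$ may contain one lift and miss the other.
Examples of the resulting failure of invariance are given in \cite[Section 4.4]{AJP}.
\end{rem}

\section{Surgery formula for weighted graded roots}\label{sec:surgery}

Give $v_0$ an integer weight $m_0$ such that the resulting tree $\til\Gamma$ is negative definite.
Its matrix is
\[
\til M=\begin{pmatrix}m_0&\lambda\tr\\ \lambda&M\end{pmatrix},
\]
and definiteness means that $p:=m_0-\lambda^2<0$.
Characteristic vectors $L$, $\spinc$ structures $\ft$, heights $h_U(L)=(L^2+s+1)/4$, and graded roots of $\til\Gamma$ are defined as before, using $\til M$.
The \emph{weighted graded root} $R_\eps(\til\Gamma,\ft,W)$ of \cite{AJK,AJP} labels each component by the sum over its vertices of
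\[
\til w(L)=q^{-\frac14\left(3(s+1)+m_0+\cdots+m_s+\til\ell^{\,2}\right)}\;t^{(\til\ell_0+\cdots+\til\ell_s)/2}\prod_{\nu=0}^sW_{\delta_\nu}(\til\ell_\nu),
\qquad \til\ell=L-\eps\til Mu.
\]

We again split off one direction of the lattice.
The vector $\Sigma=(1,-M^{-1}\lambda)$ satisfies $\til M\Sigma=pe_0$.
For $X=(X_0,x)\in\Z^{s+1}$ we have
\begin{equation}\label{eq:square}
X\tr\Sigma=X_0-\langle\lambda,x\rangle,\qquad X^2=x^2+\frac{(X\tr\Sigma)^2}{p},
\end{equation}
where the second identity follows from $\til M^{-1}X=\frac{X\tr\Sigma}{p}\,\Sigma+(0,M^{-1}x)$.

A characteristic vector $L=(L_0,K)$ is determined by $K$ and its \emph{Alexander grading} $a=(L\tr\Sigma+p)/2$.
In terms of the pair $(a,K)$, adding $2\til Me_\nu$ to $L$ has the effect
\begin{equation}\label{eq:edges}
(a,K)\mapsto(a,\,K+2Me_\nu)\quad\text{if }\nu\ge1,
\qquad
(a,K)\mapsto(a+p,\,K+2\lambda)\quad\text{if }\nu=0.
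\end{equation}
So the Alexander gradings occurring in $\ft$ form a coset $\mathcal A(\ft)$ of $p\Z$.
For each $a\in\mathcal A(\ft)$, the vectors $K$ that occur with $a$ form a single $\spinc$ structure $\ft_a$ of $\Gamma$, and $\ft_{a+p}=\ft_a+2\lambda$.
By \eqref{eq:square},
\begin{equation}\label{eq:shift}
h_U(L)=h_U(K)-\sigma(a),\qquad\text{where }\sigma(a)=-\frac{(2a-p)^2}{4p}-\frac14.
\end{equation}

\begin{defn}[{\cite[Section 5]{AJP}}]
Put $b=a-\frac{1+\eps}{2}p$, and let $\CT_z$ extract the coefficient of $z^0$ from a series in $q,z,t$.
The \emph{Laplace transform} of a weight $g$ is
\[
\mathcal L_p^{(a,\eps)}(g)=q^{-\frac{3+p}{4}-\frac{b^2}{p}}\;\CT_z\left[(y-y^{-1})\,z^{2b}\,g\right].
\]
\end{defn}

\begin{lem}\label{lem:laplace}
If $L=(L_0,K)$ has Alexander grading $a$, then $\til w(L)=\mathcal L_p^{(a,\eps)}(w(K))$.
\end{lem}

\begin{proof}
We have $\til\ell=(\til\ell_0,\ell)$ and $\til\ell\tr\Sigma=(2a-p)-\eps p=2b$.
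Thus \eqref{eq:square} gives $\til\ell_0=\ell_0+2b$ and $\til\ell^{\,2}=\ell^2+4b^2/p$.
Since $m_0=\lambda^2+p$, the exponent of $q$ in $\til w(L)$ is $\xi-\frac{3+p}{4}-\frac{b^2}{p}$.
The factors indexed by $\nu\ge1$ agree in $\til w(L)$ and \eqref{eq:weight}.
For the remaining factor, \eqref{eq:Phi} gives
\[
\CT_z\left[(y-y^{-1})\,\Phi_{\delta_0+1}\,z^{\ell_0+2b}\right]
=\CT_z\left[\Phi_{\delta_0}\,z^{\til\ell_0}\right]
=W_{\delta_0}(\til\ell_0)\,t^{\til\ell_0/2}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:surgery}
The weighted graded root $R_\eps(\til\Gamma,\ft,W)$ is obtained as follows.
\begin{enumerate}
\item For each $a\in\mathcal A(\ft)$, take a copy of $R_\eps(\mgraph,\ft_a,W)$, subtract $\sigma(a)$ from its gradings, and apply $\mathcal L_p^{(a,\eps)}$ to its weights.
\item Identify a node $C_1$ of copy $a$ with a node $C_2$ of copy $a+p$ in the same grading whenever $\Rbi(\mgraph,\ft_a)$ has a node with coordinates $(C_1,C_2)$.
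Label each resulting node by the sum of the weights of the nodes merged into it, and replace parallel edges by single edges.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:edges} and \eqref{eq:shift}, the finite graph $\Sup_h(\ft)$ consists of the disjoint slices $\Sup_{h+\sigma(a)}(\ft_a)$, for $a\in\mathcal A(\ft)$, together with one edge from $(a,K)$ to $(a+p,K+2\lambda)$ for each
\[
K\in\Sup_{h+\sigma(a),\;h+\sigma(a+p)}(\ft_a).
\]
The components of the slices are the nodes in grading $h$ after step (1).
The edge indexed by $K$ joins the two coordinates of the node of $\Rbi(\mgraph,\ft_a)$ that contains $K$.
Therefore step (2) produces exactly the components of $\Sup_h(\ft)$.
The inclusion $\Sup_h(\ft)\subset\Sup_{h-2}(\ft)$ respects the slices, which identifies the edges of the root.
Summing Lemma \ref{lem:laplace} over each component identifies the weights.
\end{proof}

\begin{rem}
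Section \ref{sec:invariance} never uses that $\mgraph$ is connected.
Adjoin an isolated marked vertex to a negative definite plumbing tree.
Then $\lambda=0$, and \eqref{eq:weight} is $y-y^{-1}$ times the weight just defined for closed plumbings.
So Theorem \ref{thm:invariance} also contains the invariance theorem for closed manifolds \cite[Theorem 5.9]{AJK}, for both signs $\eps$.
\end{rem}

\end{document}
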